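\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Fpb{\overline{\mathbb F}_p}
\newcommand\sS{\mathscr S}
\newcommand\rO{\mathrm O}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{Oort's conjecture with prescribed symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite groups that are automorphism groups of principally polarized supersingular abelian varieties. In every characteristic $p$, they are exactly the groups with a central involution.
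Such a group $H$ is the generic automorphism group on an irreducible component of the $H$-fixed part of the supersingular locus $\sS_g$ whenever $g$ is a multiple of $|H|/2$ and $g\geq 2|H|$ ($g\geq 3|H|$ if $p=2$). The order of $H$ may be divisible by $p$.
We also classify, up to multiplicity, the representations of these automorphism groups on Tate modules, and show that all of them occur at superspecial points.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $N\geq3$ be prime to $p$. We write $\sS_g$ for the reduced moduli space over $\Fpb$ of $g$-dimensional principally polarized supersingular abelian varieties with a symplectic level $N$ structure. The group $\Sp_{2g}(\Z/N)$ acts on $\sS_g$. The stabilizer of a point $x$ is the automorphism group $\Aut(A_x,\lambda_x)$ of the corresponding polarized abelian variety. It is a finite group, and $-1$ is a central involution in it. A basic question, emphasized by Karemaker and Yu \cite[\S1]{KY26}, is what these groups can be and how they vary with $x$.

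Oort \cite[Problem 4]{EMO01} predicted that the generic group is $\{\pm1\}$ for $g\geq2$. After the results of Ibukiyama \cite{Ibukiyama20}, Karemaker--Pries \cite{KP19}, Karemaker--Yobuko--Yu \cite{KYY21} and Karemaker--Yu \cite{KY24}, Viehmann \cite{Viehmann26} proved this for all $(g,p)$ other than $(2,2)$, $(3,2)$ and $(4,2)$. Another proof for odd $p$ is given in \cite{KY26}. For $p\geq5$, Shimada and Takamatsu \cite{ST26} obtained the same generic group on several smaller strata, and deduced that extra automorphisms occur only in codimension at least $2$ when $g\geq4$. The dimensions of loci with extra automorphisms are studied further in \cite{Beyond}. Philippe, Schnelle and Viehmann \cite{PSV26} proved an analogue of the conjecture for split unitary Shimura varieties.

These results describe where the automorphism group is as small as possible. The other groups that occur have been studied in small dimension (see \cite{IKO86}, \cite{Ibukiyama20} and \cite{KYY21}). Our first theorem shows that every candidate occurs, and that it does so generically on a component of its own fixed locus.

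\begin{thm}
\label{thmA}
Let $H$ be a finite group with a central involution $z$. Let $n\geq4$ if $p$ is odd and $n\geq6$ if $p=2$, and put $g=n|H|/2$.
There are an embedding $H\hookrightarrow\Sp_{2g}(\Z/N)$ sending $z$ to $-1$, an irreducible component of $\sS_g^H$, and an open dense subscheme $U$ of this component such that
$$\Aut(A_x,\lambda_x)=H\qquad\text{for all }x\in U(\Fpb).$$
In particular, a finite group is the automorphism group of a principally polarized supersingular abelian variety over $\Fpb$ if and only if its center has even order.
\end{thm}

The dimension has the best possible order of magnitude. Indeed, a cyclic group of order $2^a$ whose involution acts as $-1$ requires $g\geq 2^{a}/4$.

One can ask more precisely for the group together with its representation on a Tate module. The character of this representation takes rational values. Up to multiplicity, there is one further restriction, and it does not depend on $p$.

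\begin{thm}
\label{thmB}
Let $H$ be a finite group of unitary operators on a nonzero finite-dimensional complex Hermitian space, and assume that its character $\chi$ takes rational values. Let $R$ be the $\Z$-span of $H$. The following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is the automorphism group of a principally polarized abelian variety over some algebraically closed field, acting on the Tate modules with a multiple of $\chi$ as character;
\item (i) holds with a superspecial abelian variety over $\Fpb$;
\item every unitary operator in $R$ belongs to $H$.
\end{enumerate}
\end{thm}

Condition (iii) can fail even if $-1\in H$. For example, $(\zeta_6,\zeta_{10})$ generates a cyclic group of order $30$ whose span $\Z[\zeta_6]\times\Z[\zeta_{10}]$ has $60$ unitary elements.

We deduce Theorem \ref{thmB} from Theorem \ref{Hecke}, which finds the smallest automorphism group in the $H$-equivariant prime-to-$p$ Hecke orbit of any sufficiently high power of a given abelian variety. It follows that every group as in Theorem \ref{thmA} is also the stabilizer of an irreducible component of some $\sS_g$ (Corollary \ref{components}). The same construction realizes every such group over any given field (Corollary \ref{any field}).

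The closest realization theorems known to us are the following. Madden and Valentini \cite{MV83} realized every finite group as the automorphism group of a curve. Jacobians, however, give no control of the Newton polygon, and for a non-hyperelliptic curve the subgroup $\{\pm1\}$ is always a direct factor. Oort and van der Put \cite{OvdP88} realized prescribed endomorphism algebras. Bannai \cite{Bannai90} proved that unimodular lattices with automorphism group $\{\pm1\}$ exist in all large ranks.

The proofs in \cite{Viehmann26} and \cite{ST26} bound the torsion in the automorphism group of the polarized $p$-divisible group. This cannot work for a general $H$, because that torsion is usually larger than $H$ at every point (Remark \ref{local}). For Theorem \ref{thmA}, we start instead from a power of an abelian variety provided by Viehmann's theorem. We deform it $H$-equivariantly by a square-zero perturbation of Frobenius, in the manner of Norman and Oort \cite{NO80}. The denominators that appear when this deformation is trivialized detect all automorphisms outside $H$. For Theorem \ref{thmB}, we divide a power of an abelian variety by a subgroup built from codes of large minimum distance. This adapts the construction of lattices from codes \cite[Chapter 7]{CS99}. Removing symmetries by a rigid combinatorial structure is an idea that goes back to Frucht \cite{Frucht39}.

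Our results leave two natural questions open. We do not find the list of groups for a fixed $g$, or the least $g$ for a fixed $H$. We also do not determine the generic group on every component of a fixed locus; it can be larger than $H$ (Remark \ref{local}).

In \S2, we collect some facts on automorphisms of polarized abelian varieties. We prove Theorem \ref{thmA} in \S3. In \S4, we study Hecke orbits and prove Theorem \ref{thmB} and the two corollaries.

\section{Preliminaries}

\subsection{Notation}
Let $(A,\lambda)$ be a polarized abelian variety over an algebraically closed field. We write $\dagger$ for the Rosati involution and $\Tr$ for the trace on a Tate module. Then
$$\Aut(A,\lambda)=\{f\in\End(A)\mid f^\dagger f=1\},$$
and $f\mapsto\Tr(f^\dagger f)$ is a positive definite quadratic form on $\End(A)$. If $\ell\geq3$ is invertible in the ground field, then $\Aut(A,\lambda)$ acts faithfully on $A[\ell]$ by Serre's lemma. See \cite[\S21]{Mumford70} for these facts. Products always carry the product polarization.

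\subsection{Automorphisms of products and of families}
Decompositions of $(A,\lambda)$ as a product correspond to self-adjoint idempotents in $\End(A)$. The following lemma is well known (cf.\ \cite{Debarre96}).

\begin{lemm}
\label{decomposition}
A polarized abelian variety is the product of a unique finite set of indecomposable polarized abelian subvarieties. In particular, its automorphisms permute these subvarieties.
\end{lemm}
\begin{proof}
It is enough to see that any two self-adjoint idempotents $e$ and $f$ commute. The self-adjoint element $efe$ is semisimple with eigenvalues in $[0,1]$. The product of its nonzero eigenvalues is an integer, so they are all equal to $1$. Thus $x=(1-e)fe$ satisfies $x^\dagger x=efe-(efe)^2=0$. Hence $fe=efe$, and taking adjoints gives $ef=fe$.
\end{proof}

The automorphism scheme of a polarized abelian scheme over a noetherian base is finite and unramified. Over a strictly henselian local base, it is therefore a disjoint union of closed subschemes of the base, one for each automorphism of the closed fiber. This gives the following.

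\begin{lemm}
\label{specialization}
In a polarized abelian scheme over a noetherian base, the order of the automorphism group of the geometric fibers is upper semicontinuous. If the base is integral, local and strictly henselian, then every automorphism of the geometric generic fiber extends to the abelian scheme and is determined by its restriction to the closed fiber.
\end{lemm}

\subsection{The signed regular lattice}
\label{lattice}
Let $H$ be a finite group with a central involution $z$, and put
$$\Lambda=\Z[H]/(1+z).$$
A set of representatives of $H/\la z\ra$ is a $\Z$-basis of $\Lambda$, which we declare to be orthonormal. The unit vectors of $\Lambda$ are precisely the elements of $H$, and $\rO(\Lambda)$ is the group of signed permutation matrices.

We regard $H$ as a subgroup of $\rO(\Lambda)$ by left multiplication, so that $z=-1$. Let $r_h\in\rO(\Lambda)$ be right multiplication by $h$. Its transpose is $r_{h^{-1}}$. For a polarized abelian variety $X$, the group $\rO(\Lambda)$ acts on $X\otimes\Lambda\cong X^{|H|/2}$.

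\begin{lemm}
\label{centralizer}
\begin{enumerate}[(i)]
\item The centralizer of $\{r_h\mid h\in H\}$ in $\rO(\Lambda)$ is $H$.
\item If the polarized abelian variety $X$ has automorphism group $\{\pm1\}$, then $X\otimes\Lambda$ has automorphism group $\rO(\Lambda)$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $\gamma$ lies in the centralizer, then $\gamma(1)$ is a unit vector $h_0$, and $\gamma(h)=r_h\gamma(1)=h_0h$ for all $h$. This proves (i). In (ii), $X$ is indecomposable, so Lemma \ref{decomposition} applies.
\end{proof}

\section{Supersingular deformations with symmetry}

This section is devoted to Theorem \ref{thmA}. Let $H$, $z$, $n$ and $g$ be as in that theorem. Put $k=\Fpb$ and $W=W(k)$, and let $\sigma$ be the Frobenius of $W$. Let $e=1$ if $p$ is odd and $e=2$ if $p=2$, and put $d=\lfloor n/2\rfloor$. Our assumptions give
$$p^e\geq3,\qquad d\geq e+1.$$

\subsection{Two tensors with large denominators}
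The locus in $\sS_n$ with automorphism group $\{\pm1\}$ is open and dense by \cite[Theorem 1.1]{Viehmann26}. So is the locus with $a$-number $1$ (see \cite{LO98} or \cite[\S2]{Viehmann26}). We fix a principally polarized abelian variety $X$ in the intersection.

Let $(M,F,V)$ be the covariant Dieudonn\'e module of $X$. It has a perfect alternating pairing with $\la Fx,Fy\ra=p\,\sigma\la x,y\ra$. The polarized isocrystal $M[1/p]$ contains a totally isotropic sub-isocrystal of dimension $2d$. For instance, in the standard basis of \cite[\S2]{Viehmann26}, one can take the span of the $e_i$ and $f_i$ with $i\leq d$. Let $M_1$ be its intersection with $M$. This is a supersingular Dieudonn\'e submodule and a direct summand of the $W$-module $M$.

\begin{lemm}
\label{generator}
There is $v\in M_1$ such that $Fv,F^2v,\ldots,F^dv$ are linearly independent modulo $p$.
\end{lemm}
\begin{proof}
The $a$-number is the dimension of $\ker F\cap\ker V$ on the reduction modulo $p$. Since $M_1/pM_1\subseteq M/pM$, the $a$-number of $M_1$ is $1$. Choose $v$ generating $M_1/(FM_1+VM_1)$. The operator $F$ is nilpotent on the $d$-dimensional space $M_1/VM_1$, so $v,Fv,\ldots,F^{d-1}v$ is a basis of this space. Finally, $F$ induces an injective semilinear map $M_1/VM_1\to M_1/pM_1$.
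\end{proof}

We embed $T=M_1\otimes_WM_1$ in $\End_W(M)$ by $(a\otimes b)(x)=\la x,a\ra b$. Since the pairing is perfect, $T$ is a direct summand. Since $M_1$ is isotropic, the product of any two elements of $T[1/p]$ is zero. The adjoint of $a\otimes b$ is $-b\otimes a$. Writing $\Phi(t)=FtF^{-1}$, we have
$$\Phi(a\otimes b)=p^{-1}Fa\otimes Fb.$$
With $v$ as in Lemma \ref{generator}, put
$$t_+=v\otimes v,\qquad t_-=v\otimes Fv-Fv\otimes v.$$
Then $t_+$ is skew-adjoint and $t_-$ is self-adjoint. Since $1\leq e<d$, Lemma \ref{generator} gives
\begin{equation}
\label{denominator}
p^e\Phi^e(t_\pm)\in\End_W(M)\setminus p\End_W(M).
\end{equation}

\subsection{The deformation}
Let $\Sigma\subset\End(\Lambda)$ be the set of the following matrices:
$$r_h\quad\text{if }h^2\in\{1,z\},\qquad\qquad r_h\pm r_{h^{-1}}\quad\text{if }h^2\notin\{1,z\}.$$
Each $s\in\Sigma$ is symmetric or antisymmetric, and the $\Q$-span of $\Sigma$ contains every $r_h$. If $h^2\notin\{1,z\}$, then $xh\neq\pm xh^{-1}$ for all $x\in H$, so $r_h$ and $r_{h^{-1}}$ have no nonzero entry in the same position. Hence all entries of every $s\in\Sigma$ lie in $\{0,\pm1\}$. Put $t_s=t_+$ if $s$ is symmetric and $t_s=t_-$ if $s$ is antisymmetric. In both cases, $t_s\otimes s$ is a skew-adjoint endomorphism of $M\otimes\Lambda$ commuting with $H$.

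Let $S=W[[c_s\mid s\in\Sigma]]$, with the Frobenius lift given by $\sigma(c_s)=c_s^p$, and let $\overline S=S/pS$. On $P=M\otimes\Lambda\otimes_WS$, let $F$ be the $\sigma$-linear extension of the Frobenius of $M$, and put
$$\theta=\sum_{s\in\Sigma}c_s\,t_s\otimes s,\qquad F'=(1+\theta)F.$$
As $\theta$ is skew-adjoint and $\theta^2=0$, the operator $1+\theta$ preserves the pairing on $P$.

The triple $(P,\,VM\otimes\Lambda\otimes_WS,\,F')$ is a Dieudonn\'e window over $\overline S$ in the sense of Zink \cite{Zink01}. The filtration $M_1\subseteq M_1^\perp\subseteq M$ induces a filtration by subwindows, and $\theta$ vanishes on the graded pieces. These pieces are therefore constant and supersingular. In particular, the window satisfies the nilpotence condition.

By \cite[Theorem 4]{Zink01}, windows satisfying this condition are equivalent to formal $p$-divisible groups over $\overline S$. We obtain a deformation of $(X\otimes\Lambda)[p^\infty]$ all of whose fibers are supersingular. It carries an action of $H$, and the pairing on $P$ gives it an $H$-invariant principal polarization, as in \cite{NO80}. By the Serre--Tate theorem and Grothendieck's existence theorem, it comes from a principally polarized abelian scheme $\mathcal B$ over $\overline S$ with an action of $H$ and closed fiber $X\otimes\Lambda$.

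\begin{prop}
\label{generic fiber}
The automorphism group of the polarized geometric generic fiber of $\mathcal B$ is $H$.
\end{prop}
\begin{proof}
By Lemma \ref{specialization}, it suffices to consider an automorphism of the polarized abelian scheme $\mathcal B$ and to show that its restriction $\gamma$ to the closed fiber lies in $H$. Lemma \ref{centralizer} (ii) gives $\gamma\in\rO(\Lambda)$. The automorphism acts on $P$ by an element $\tilde\gamma\in\End_S(P)$ which commutes with $F'$ and has constant term $1\otimes\gamma$.

We compute in the ring of formal power series in the $c_s$ with coefficients in $\End_W(M\otimes\Lambda)[1/p]$. Conjugation by $F$ extends $\Phi$ to this ring, with $\Phi(c_s)=c_s^p$. Put
$$u=\sum_{s\in\Sigma}\sum_{j\geq0}c_s^{p^j}\,\Phi^j(t_s)\otimes s.$$
Then $u=\theta+\Phi(u)$. Since products in $T[1/p]$ vanish, we have $(1+u)^{-1}=1-u$ and
$$(1+\theta)\,\Phi(1+u)=1+u.$$
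The relation $\tilde\gamma F'=F'\tilde\gamma$ reads $\tilde\gamma(1+\theta)=(1+\theta)\Phi(\tilde\gamma)$. It follows that $(1-u)\tilde\gamma(1+u)$ is fixed by $\Phi$. A series fixed by $\Phi$ is constant, because $\Phi$ multiplies degrees by $p$. Thus $(1-u)\tilde\gamma(1+u)=1\otimes\gamma$. Using $u(1\otimes\gamma)u=0$, we obtain
$$\tilde\gamma=1\otimes\gamma+\sum_{s\in\Sigma}\sum_{j\geq0}c_s^{p^j}\,\Phi^j(t_s)\otimes(s\gamma-\gamma s).$$

The coefficient of $c_s^{p^e}$ must be integral. By \eqref{denominator}, the matrix $s\gamma-\gamma s$ is divisible by $p^e$. On the other hand, $\gamma$ is a signed permutation matrix, so the entries of $s\gamma-\gamma s$ have absolute value at most $2<p^e$. Hence $\gamma$ commutes with $\Sigma$, and so with every $r_h$. We conclude by Lemma \ref{centralizer} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The ring $\overline S$ is strictly henselian, so we can choose a symplectic level $N$ structure on $\mathcal B$. The action of $H$ on $\mathcal B[N]$ gives an embedding $H\hookrightarrow\Sp_{2g}(\Z/N)$ with $z\mapsto-1$, and the classifying morphism $\operatorname{Spec}\overline S\to\sS_g$ factors through $\sS_g^H$. Let $Z$ be an irreducible component of $\sS_g^H$ containing its image. The automorphism group at each point of $Z$ contains $H$. The locus $U\subseteq Z$ where this group has order at most $|H|$ is open by Lemma \ref{specialization}, and it is non-empty by Proposition \ref{generic fiber}.
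\end{proof}

\begin{rema}
\label{local}
Let $H$ be cyclic of order $4$, so that $\Lambda=\Z[i]$. At every point of $\sS_g^H$, the norm one elements of $\Z_p[i]$ are automorphisms of the polarized $p$-divisible group. For $p\geq7$, they include a cyclic group of order $p-1$ or $p+1$, which is larger than $H$. Thus Theorem \ref{thmA} has no direct analogue for finite order automorphisms of $p$-divisible groups.

Now let $p\equiv3\pmod4$, and let $i$ act diagonally on $E^g$, where $E$ is the supersingular curve $y^2=x^3-x$. Then $i$ acts as $-1$ on the tangent space of the Siegel moduli space. So $E^g$ is an isolated fixed point, and its automorphism group contains $H\wr\mathfrak S_g$. The generic group is therefore not equal to $H$ on every component of every fixed locus.
\end{rema}

\section{Automorphism groups in Hecke orbits}

In this section, $k$ is any algebraically closed field, and $p$ denotes its characteristic exponent. Let $(A,\lambda)$ be a polarized abelian variety of dimension $g\geq1$ over $k$ such that $\deg\lambda$ is a power of $p$.

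For $m$ prime to $p$, the Weil pairing on $A^n[m]=A[m]\otimes\Z^n$ is perfect. A subgroup $K\subseteq A^n[m]$ is {\it Lagrangian} if $K=K^\perp$. In this case, $m\lambda^n$ descends to a polarization $\lambda_K$ of $A^n/K$ of the same degree as $\lambda^n$ (cf.\ \cite[\S23]{Mumford70}). If $m$ is a square, then $(A^n,\lambda^n)$ and $(A^n/K,\lambda_K)$ have isomorphic polarized $p$-divisible groups.

Let $H\subseteq\Aut(A,\lambda)$ be a subgroup, let $R\subseteq\End(A)$ be its $\Z$-span, and put
$$\overline H=\Aut(A,\lambda)\cap R[1/p].$$
Every $H$-stable subgroup of $A^n[m]$ is $\overline H$-stable. Hence $\overline H\subseteq\Aut(A^n/K,\lambda_K)$ for every $H$-stable Lagrangian subgroup $K$. We show that this lower bound is attained.

\begin{theo}
\label{Hecke}
There is a square $m$ prime to $p$ such that, for every sufficiently large $n$, some $H$-stable Lagrangian subgroup $K\subseteq A^n[m]$ satisfies $\Aut(A^n/K,\lambda_K)=\overline H$.
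\end{theo}

\subsection{Subgroups of large distance}
The {\it weight} of an element of $A^n(k)$ or of $\F_\ell^n$ is the number of its nonzero coordinates. The {\it distance} of a subgroup is the least weight of a nonzero element. Let $\epsilon>0$ be the minimum of $\Tr(f^\dagger f)$ over all nonzero $f\in\End(A)$.

\begin{lemm}
\label{rigidity}
Let $K\subseteq A^n[m]$ be a Lagrangian subgroup of distance greater than $2gm^2/\epsilon$. Then $\Aut(A^n/K,\lambda_K)$ is the stabilizer of $K$ in $\Aut(A^n,\lambda^n)$.
\end{lemm}
\begin{proof}
Put $B=A^n/K$. The stabilizer of $K$ acts faithfully on $(B,\lambda_K)$. Conversely, let $\beta\in\Aut(B,\lambda_K)$. Let $\pi\colon A^n\to B$ be the projection, and let $\pi'\colon B\to A^n$ be the isogeny with $\pi'\pi=m$ and $\pi\pi'=m$. The endomorphism $f=\pi'\beta\pi=(f_{ij})$ of $A^n$ satisfies
$$f^\dagger f=m^2,\qquad f(A^n[m])\subseteq\pi'(B[m])\subseteq K.$$
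The first relation gives $\sum_i\Tr(f_{ij}^\dagger f_{ij})=2gm^2$ for each $j$. So each column of $f$ has at most $2gm^2/\epsilon$ nonzero entries. By the second relation and the assumption on $K$, each column kills $A[m]$. Thus $f=m\gamma$ with $\gamma\in\Aut(A^n,\lambda^n)$. Since $\beta\pi=\pi\gamma$, the automorphism $\gamma$ preserves $K$ and induces $\beta$.
\end{proof}

Let $\rO_a$ be the orthogonal group of the sum of $a$ squares. The next lemma is a form of the Gilbert--Varshamov argument.

\begin{lemm}
\label{averaging}
Fix a prime $\ell$ and an integer $D\geq1$. For all sufficiently large $a$ and every subspace $Y\subseteq\F_\ell^a$, the following hold:
\begin{enumerate}[(i)]
\item if $\dim Y\leq2a/3$, then $QY$ has distance greater than $D$ for some $Q\in\rO_a(\Z_\ell)$;
\item if $\ell>64$ and $\dim Y\leq(a+1)/2$, then $QY$ has distance greater than $a/3$ for some $Q\in\rO_a(\Z_\ell)$.
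\end{enumerate}
\end{lemm}
\begin{proof}
Let $x\in\F_\ell^a$ be nonzero, and assume that it has weight at most $D$ if $\ell=2$. We claim that its $\rO_a(\Z_\ell)$-orbit has at least $\ell^a/a$ elements when $a$ is large.

If $\ell$ is odd, then $\rO_a(\Z_\ell)$ surjects onto $\rO_a(\F_\ell)$. By Witt's theorem, the orbit consists of all nonzero vectors with the same norm as $x$, and there are at least $\ell^{a-2}$ of them. If $\ell=2$, let $w\in\{0,1\}^a$ have weight $6$. The reflection $y\mapsto y-\frac13(y\cdot w)w$ lies in $\rO_a(\Z_2)$. If the supports of $w$ and $x$ have exactly one common element, this reflection raises the weight of $x$ by $4$. Repeating this and using permutations, we see that the orbit contains all vectors of some weight within $2$ of $a/2$. This proves the claim.

It follows that $x\in QY$ with probability at most $a\ell^{\dim Y-a}$ for a Haar-random $Q$. There are at most $(a\ell)^D$ vectors of weight at most $D$, and at most $2^a\ell^{a/3}$ vectors of weight at most $a/3$. The probabilities of failure in (i) and (ii) are therefore at most
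$$a(a\ell)^D\ell^{-a/3}\qquad\text{and}\qquad a\ell^{1/2}(2\ell^{-1/6})^a,$$
respectively. Both tend to $0$.
\end{proof}

We call a subspace $Y\subseteq\F_\ell^a$ {\it connected} if it is not preserved by the projection onto any non-empty proper set of coordinates. A diagonal matrix preserving a connected subspace is scalar, since its eigenprojections also preserve the subspace.

\begin{lemm}
\label{code}
Let $\ell>64$ be a prime with $\ell\equiv1\pmod4$ and $\ell\neq p$. For all sufficiently large $a$, there is an $\Aut(A,\lambda)$-stable Lagrangian subgroup of $A^a[\ell^2]$ whose $\ell$-torsion is $A[\ell]\otimes Y$, where $Y\subseteq\F_\ell^a$ is connected and has distance greater than $a/3$.
\end{lemm}
\begin{proof}
Since $-1$ is a square in $\Z_\ell$, there is a totally isotropic direct summand $C\subseteq\Z_\ell^a$ of rank $\lfloor a/2\rfloor$. Let $Y$ be the reduction of $C^\perp$, which has dimension $\lceil a/2\rceil$. By Lemma \ref{averaging} (ii), we may assume that $Y$ has distance greater than $a/3$. The image of $A[\ell^2]\otimes(C+\ell C^\perp)$ in $A^a[\ell^2]$ is isotropic of order $\ell^{2ga}$, hence Lagrangian. Its $\ell$-torsion is $A[\ell]\otimes Y$.

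Suppose that $Y=Y_1\oplus Y_2$, where $Y_1$ and $Y_2$ are supported on complementary non-empty sets of $a_1$ and $a_2$ coordinates. If some $Y_i$ is zero, then $Y^\perp$ contains a vector of weight $1$, which is impossible because $Y^\perp\subseteq Y$. Otherwise the Singleton bound gives $\dim Y_i<a_i-a/3+1$ for $i=1,2$. Then $\dim Y<a/3+2$, which is impossible for $a\geq12$. Hence $Y$ is connected.
\end{proof}

\begin{lemm}
\label{partitions}
For all sufficiently large $n$, there are five partitions of $\{1,\ldots,n\}$ with the following properties:
\begin{enumerate}[(i)]
\item in each partition, the blocks have pairwise distinct sizes, all at least $\sqrt n$;
\item any two distinct elements lie in different blocks of at least one partition.
\end{enumerate}
\end{lemm}
\begin{proof}
Form blocks of sizes $\lceil\sqrt n\rceil,\lceil\sqrt n\rceil+1,\ldots$ for as long as possible, and add the remaining elements to the last block. This partition satisfies (i), and its blocks have size at most $5\sqrt n$. Apply five independent random permutations to it. Two given elements share a block in all five resulting partitions with probability at most $(5/\sqrt n)^5$. Since $n^2(5/\sqrt n)^5\to0$, some choice satisfies (ii).
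\end{proof}

\subsection{Stabilizers of finite subgroups}
\begin{prop}
\label{stabilizer}
Let $m_0$ be a square prime to $p$, let $b\geq1$, and let $G\subseteq A[m_0]^b$ be a subgroup. Let $\Gamma$ be the stabilizer of $G$ under the diagonal action of $\Aut(A,\lambda)$. There is a square $m$ prime to $p$ such that, for every sufficiently large $n$, some $\Gamma$-stable Lagrangian subgroup $K\subseteq A^n[m]$ satisfies $\Aut(A^n/K,\lambda_K)=\Gamma$.
\end{prop}
\begin{proof}
Choose distinct primes $\ell_1,\ldots,\ell_6>64$ which are congruent to $1$ modulo $4$ and do not divide $pm_0$. Put $m=m_0(\ell_1\cdots\ell_6)^2$, and fix an integer $D\geq2gm^2/\epsilon$. These choices do not depend on $n$. For large $n$, we define $K=\bigoplus_{\ell\mid m}K_\ell$ one prime at a time.

Let $\mathcal P_1,\ldots,\mathcal P_5$ be as in Lemma \ref{partitions}, and let $\mathcal P_6$ be the partition with a single block. For $1\leq j\leq6$, let $K_{\ell_j}$ be the direct sum, over the blocks $I\in\mathcal P_j$, of the Lagrangian subgroups of $A^I[\ell_j^2]$ given by Lemma \ref{code}. Then
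\begin{equation}
\label{blocks}
K[\ell_j]=\bigoplus_{I\in\mathcal P_j}A[\ell_j]\otimes Y_{j,I},
\end{equation}
where each $Y_{j,I}$ is connected and has distance greater than $\sqrt n/3\geq D$.

Next let $\ell$ divide $m_0$, and let $\ell^{2c}$ be the exact power of $\ell$ dividing $m_0$. Write $n=8t+a$ with $1\leq a\leq8$. The lattice $E_8^t\oplus\Z^a$ lies in the genus of $\Z^n$, and $E_8\otimes\Z_\ell$ is a sum of four hyperbolic planes (cf.\ \cite[Chapter 15]{CS99}). So $\Z_\ell^n$ is the orthogonal sum of hyperbolic planes with standard bases $(e_i,f_i)$ for $1\leq i\leq4t$ and a unimodular lattice $L$ of rank $a$. We may assume that $4t\geq b$.

Identify $A[\ell^{2c}]^b$ with $A[\ell^{2c}]\otimes\la e_1,\ldots,e_b\ra$, so that it contains the $\ell$-part $G_\ell$ of $G$. Let $G_\ell'$ be the annihilator of $G_\ell$ in $A[\ell^{2c}]\otimes\la f_1,\ldots,f_b\ra$. Put
$$K_\ell=G_\ell\oplus G_\ell'\oplus\bigl(A[\ell^{2c}]\otimes\la e_{b+1},\ldots,e_{4t}\ra\bigr)\oplus\bigl(A[\ell^c]\otimes L\bigr).$$
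This is a Lagrangian subgroup of $A^n[\ell^{2c}]$. An element of $\Aut(A,\lambda)$ preserves it if and only if it preserves $G_\ell$. Its $\ell$-torsion lies in $A[\ell]\otimes Y$ for a subspace $Y\subseteq\F_\ell^n$ of dimension $4t+b+a\leq2n/3$. By Lemma \ref{averaging} (i), after moving the orthogonal decomposition by an element of $\rO_n(\Z_\ell)$, we may assume that $Y$ has distance greater than $D$.

The resulting subgroup $K$ is Lagrangian, and its stabilizer in the diagonal copy of $\Aut(A,\lambda)$ is $\Gamma$. Every nonzero element of $K$ has a multiple of prime order, so $K$ has distance greater than $D$. By Lemma \ref{rigidity}, it remains to show that every $\gamma\in\Aut(A^n,\lambda^n)$ preserving $K$ lies in this diagonal copy.

Let $A=\prod_\alpha A_\alpha$ be the decomposition into indecomposable factors. The indecomposable factors of $A^n$ are indexed by the pairs $(\alpha,i)$ with $1\leq i\leq n$, and $\gamma$ permutes them by Lemma \ref{decomposition}. Fix $j\leq5$, and consider the non-empty sets of pairs for which the corresponding projection of $A^n$ preserves $K[\ell_j]$. By \eqref{blocks} and connectedness, the minimal such sets are the sets $\{\alpha\}\times I$ with $I\in\mathcal P_j$. Hence $\gamma$ permutes these sets. The blocks of $\mathcal P_j$ have distinct sizes, so $\gamma$ sends $\{\alpha\}\times I$ to $\{\alpha'\}\times I$ for some $\alpha'$.

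It follows that if $\gamma$ sends $(\alpha,i)$ to $(\alpha',i')$, then $i$ and $i'$ share a block in each of $\mathcal P_1,\ldots,\mathcal P_5$, and so $i=i'$. Thus $\gamma=\diag(\gamma_1,\ldots,\gamma_n)$ with $\gamma_i\in\Aut(A,\lambda)$.

Finally, $K[\ell_6]=A[\ell_6]\otimes Y$ for a connected subspace $Y\subseteq\F_{\ell_6}^n$. For $x\in A[\ell_6]$ and a linear form $\phi$ on $A[\ell_6]$, the matrix $\diag(\phi(\gamma_1x),\ldots,\phi(\gamma_nx))$ preserves $Y$, and is therefore scalar. So the $\gamma_i$ agree on $A[\ell_6]$, and they are equal by Serre's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hecke}]
If $\gamma\in\Aut(A,\lambda)\setminus\overline H$, then the class of $\gamma$ in the finitely generated abelian group $\End(A)/R$ is not killed by a power of $p$. It therefore remains nonzero modulo some integer prime to $p$. The class of an element of $\overline H$ vanishes modulo every such integer. As $\Aut(A,\lambda)$ is finite, there is a square $m_0$ prime to $p$ with
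$$\Aut(A,\lambda)\cap\bigl(R+m_0\End(A)\bigr)=\overline H.$$
Let $x_1,\ldots,x_{2g}$ be a basis of $A[m_0]$, and put
$$G=\{(rx_1,\ldots,rx_{2g})\mid r\in R\}\subseteq A[m_0]^{2g}.$$
An automorphism preserves $G$ if and only if it agrees on $A[m_0]$ with an element of $R$, that is, if and only if it lies in $R+m_0\End(A)$. So the stabilizer of $G$ is $\overline H$, and Proposition \ref{stabilizer} applies.
\end{proof}

\subsection{The classification and further consequences}
\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $H$ acts on a polarized abelian variety $(A,\lambda)$ with a multiple of $\chi$ as character. The kernel of $\Z[H]\to\End(A)$ depends only on the irreducible constituents of $\chi$. Hence the span of $H$ in $\End(A)$ is identified with $R$. Under this identification, the Rosati involution is the Hermitian adjoint, since both send $h$ to $h^{-1}$. Every unitary element of $R$ is thus an automorphism of $(A,\lambda)$. This shows that (i) implies (iii). Clearly (ii) implies (i).

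Assume (iii). Some multiple of $\chi$ is the character of a $\Q[H]$-module, and $R\otimes\Q$ is a direct summand of a further multiple. So there is a $\Z[H]$-lattice $L=R\oplus L'$ whose character is a multiple of $\chi$. Let $E$ be a supersingular elliptic curve over $\Fpb$, and choose an $H$-invariant polarization of $A_1=E\otimes L$. Zarhin's trick \cite{Zarhin85} gives a principal polarization $\lambda$ of the superspecial abelian variety $A=(A_1\times A_1^t)^4$. It is $H$-invariant, because it is constructed from the chosen polarization and integer matrices. The character of $H$ on the Tate modules of $A$ is a multiple of $\chi$.

If $x\in R\otimes\Q$ is an endomorphism of $A$, then it is an endomorphism of the factor $E\otimes R$. Since $\End(E)\cap\Q=\Z$, left multiplication by $x$ preserves $R$, and so $x\in R$. Therefore $\overline H$ is the group of unitary elements of $R$, which is $H$. Now (ii) follows from Theorem \ref{Hecke}, since prime-to-$p$ isogenies preserve superspeciality.
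\end{proof}

\begin{coro}
\label{components}
Let $H$ be a finite group with a central involution, and let $p$ be a prime.
\begin{enumerate}[(i)]
\item Let $X\neq0$ be an abelian variety over $\Fpb$ with a polarization of $p$-power degree. For all sufficiently large $n$, there is a polarized abelian variety with automorphism group $H$ which has the same polarization degree and the same polarized $p$-divisible group as $X^{n|H|/2}$.
\item For all sufficiently large multiples $g$ of $|H|$, some irreducible component of $\sS_g$ has stabilizer isomorphic to $H$ in $\Sp_{2g}(\Z/N)$.
\end{enumerate}
\end{coro}
\begin{proof}
Put $A=X\otimes\Lambda$ with $\Lambda$ as in \S\ref{lattice}. The span of $H$ in $\End(A)$ is the ring $\Lambda$. As in the previous proof, $\overline H$ consists of the $x\in\Lambda$ with $x^\dagger x=1$. The coefficient of $1$ in $x^\dagger x$ is the squared length of $x$. So such an $x$ is a unit vector, and $\overline H=H$. Theorem \ref{Hecke} now gives (i).

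For even $g$, the irreducible components of $\sS_g$ correspond, equivariantly for $\Sp_{2g}(\Z/N)$, to the isomorphism classes of $g$-dimensional polarized superspecial abelian varieties $(B,\eta)$ with a level structure such that $\ker\eta$ is the kernel of Frobenius (see \cite[Theorem 4.9]{LO98} and \cite[\S2]{Viehmann26}). The stabilizer of a component is thus $\Aut(B,\eta)$. We obtain (ii) by applying (i) to such a polarized abelian surface $X$.
\end{proof}

\begin{coro}
\label{any field}
Let $H$ be a finite group with a central involution, and let $k_0$ be any field. There is a principally polarized abelian variety over $k_0$ whose geometric automorphism group is $H$, with all automorphisms defined over $k_0$.
\end{coro}
\begin{proof}
Choose an elliptic curve $E$ over $k_0$ with $j(E)\neq0,1728$, and put $A=E\otimes\Lambda$. Let $m_0\geq9$ be a square invertible in $k_0$, and put $G=\{(r_hx)_{h\in H}\mid x\in A[m_0]\}$. A geometric automorphism of $A$ preserves $G$ if and only if it commutes with every $r_h$ on $A[m_0]$. By Serre's lemma and Lemma \ref{centralizer}, the stabilizer of $G$ is $H$. Since $G$ is Galois stable, so is the subgroup $K$ constructed in the proof of Proposition \ref{stabilizer}. Hence $(A^n/K,\lambda_K)$ and its $H$-action are defined over $k_0$.
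\end{proof}

\end{document}
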